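\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PP}{\mathsf P}
\newcommand{\EE}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[Projections and $C(K)$-subspaces]
{On projections and $C(K)$-subspaces of $L_1$-preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $L_1$-predual and let $Y$ be a $w^*$-closed subspace of $X^*$ spanned by a sequence lying termwise within $\theta<1$ of a linearly independent sequence in $\mathrm{ext}(B_{X^*})$. It is proved that $Y$ is the range of a $w^*$-continuous projection of norm at most $(1+\theta)/(1-\theta)$. Both the constant and the range of $\theta$ are optimal. The case $\theta=0$ is a theorem of Gasparis.

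It is also proved that a separable $L_1$-predual with Szlenk index greater than $\omega^\alpha$, $1\le\alpha<\omega_1$, contains a complemented copy of $C(\omega^{\Phi(\alpha)})$, where $\Phi(\alpha)=\sum_{\beta<\alpha}(1+\omega\beta)\omega$, and that it need not contain any larger $C(K)$-space. Two questions of Gasparis are answered. In particular, a copy of $C(\omega^{\omega^\alpha})$ is guaranteed exactly when $\alpha$ is a sum of at most two ordinals, each equal to $1$ or to an epsilon number.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

An $L_1$-predual is a real Banach space whose dual is isometric to some $L_1(\mu)$. If the dual is isometric to $\ell_1$ we speak of an $\ell_1$-predual. Two classical theorems locate spaces of continuous functions inside a separable infinite-dimensional $L_1$-predual $X$. There is always a contractively complemented isometric copy of $c_0$ (Zippin \cite{Z}). If $X^*$ is non-separable there is such a copy of $C(\Delta)$, $\Delta$ being the Cantor set (Lazar and Lindenstrauss \cite{LL}).

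Gasparis \cite{G1} derived both theorems from results on $w^*$-continuous projections. His main theorem says that if the norm-closed span of a linearly independent sequence in $\mathrm{ext}(B_{X^*})$ is $w^*$-closed, then it is the range of a $w^*$-continuous contractive projection. Such a span is an $L$-summand, and the lifting theorem of Ando \cite{An} and Choi and Effros \cite{CE} gives the same conclusion for every $w^*$-closed $L$-summand with separable predual. Our first result extends this to large perturbations of $L$-summands. It is obtained from the lifting theorem by a renorming.

\begin{Thm}\label{T:1}
Let $X$ be an $L_1$-predual, $N$ an $L$-summand of $X^*$, and $0\le\theta<1$. Let $A\colon N\to X^*$ be linear with $\|Au-u\|\le\theta\|u\|$ for $u\in N$. If $Y=A(N)$ is $w^*$-closed and $X/Y_\perp$ is separable, then $Y$ is the range of a $w^*$-continuous projection of norm at most $(1+\theta)/(1-\theta)$.
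\end{Thm}

Here $N$ need not be $w^*$-closed. In the setting of \cite{G1} we get the following sharp statement.

\begin{Cor}\label{C:1}
Let $X$ be an $L_1$-predual and $(e_n^*)$ a linearly independent sequence in $\mathrm{ext}(B_{X^*})$. Suppose that $\|y_n^*-e_n^*\|\le\theta$ for all $n$ and that the norm-closed span $Y$ of $(y_n^*)$ is $w^*$-closed. If $\theta<1$, then $Y$ is the range of a $w^*$-continuous projection of norm at most $(1+\theta)/(1-\theta)$. Even for $\ell_1$-preduals, this constant is best possible for every $\theta<1$, and for $\theta=1$ there may be no $w^*$-continuous projection onto $Y$.
\end{Cor}

Most of this paper concerns the range between the theorems of Zippin and of Lazar and Lindenstrauss. At the end of \cite{G1}, Gasparis considers an $\ell_1$-predual $X$ whose Szlenk index $\Sz(X)$ exceeds $\omega^\alpha$, and raises two problems.
\begin{enumerate}
\item[(Q1)] Must $C_0(\omega^{\omega^\alpha})$ embed isometrically onto a contractively complemented subspace of $X$?
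\item[(Q2)] Must $C(\omega^{\omega^\alpha})$ embed isomorphically into $X$?
\end{enumerate}
For $\alpha=0$ both are settled by Zippin's theorem, which has since been refined by Casini, Miglierina and Piasecki \cite{CMP}. Alspach and Benyamini \cite{AB} showed that $C(\omega^{\omega^\alpha})$ is a quotient of $X$. The closest results on subspaces that we know of come from applying theorems about operators on $C(\Delta)$ to the Johnson--Zippin quotient map $C(\Delta)\to X$ \cite{JZ}. In this way \cite{A1} answers (Q2) affirmatively for $\alpha=1$. Bourgain's theorem \cite{Bo} yields copies of $C(\omega^\xi)$ with $\xi$ growing with $\alpha$, and an affirmative answer for uncountably many $\alpha$, while \cite{G2} yields the Schreier space of order $\alpha$. On the other hand, if $\alpha\geq 2$ is not a power of $\omega$, there is a surjection of $C(\omega^{\omega^\alpha})$ onto itself which preserves no copy of that space \cite{A2}, \cite{A4}. These examples limit the operator method, but they do not decide (Q2).

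We determine exactly which $C(K)$-spaces are forced by the Szlenk index. Define, in ordinal arithmetic,
\[ \Phi(\alpha)=\sum_{\beta<\alpha}(1+\omega\beta)\,\omega .\]
Thus $\Phi(1)=\omega$, $\Phi(n)=\omega^2(n-1)$ for $2\le n<\omega$, $\Phi(\omega)=\omega^3$, and $\Phi(\omega^2)=\omega^5$.

\begin{Thm}\label{T:2}
Let $1\le\alpha<\omega_1$.
\begin{enumerate}
\item Every separable $L_1$-predual $X$ with $\Sz(X)>\omega^\alpha$ has a complemented subspace isomorphic to $C(\omega^{\Phi(\alpha)})$. If $\alpha$ is a power of $\omega$, then for every $\lambda>1$ it has a $\lambda$-complemented subspace $\lambda$-isomorphic to $C_0(\omega^{\Phi(\alpha)})$.
\item There is an $\ell_1$-predual $X_\alpha$ with $\Sz(X_\alpha)>\omega^\alpha$ which has no subspace isomorphic to $C(\omega^{\Phi(\alpha)\omega})$.
\end{enumerate}
\end{Thm}

In the Bessaga--Pe\l czy\'nski classification, $C(\omega^{\Phi(\alpha)\omega})$ is the isomorphism type immediately after $C(\omega^{\Phi(\alpha)})$. So there is no gap between (1) and (2). Recall that $\gamma$ is an epsilon number if $\omega^\gamma=\gamma$.

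\begin{Cor}\label{C:2}
Let $\alpha<\omega_1$. The answer to \textup{(Q1)} is affirmative only for $\alpha=0$. The answer to \textup{(Q2)} is affirmative if and only if $\alpha$ is one of
\[ 0,\quad 1,\quad 2,\quad \gamma,\quad \gamma+1,\quad \gamma+\gamma', \]
where $\gamma'\le\gamma$ are epsilon numbers.
\end{Cor}

\section{Preliminaries}\label{S:2}

A subspace $N$ of $X^*$ is an {\em $L$-summand} if $X^*=N\oplus_1V$ for some $V$. A subspace $J$ of $X$ is an {\em $M$-ideal} if $J^\perp$ is an $L$-summand. We use the following case of the Ando--Choi--Effros theorem \cite[Theorem II.2.1]{HWW}.

\begin{Thm}\label{ace}
Let $J$ be an $M$-ideal in a Banach space $X$. If $J$ is an $L_1$-predual and $X/J$ is separable, then the quotient map has a contractive linear right inverse.
\end{Thm}

We write $C(\omega^\xi)$ for $C([1,\omega^\xi])$, and $C_0(\omega^\xi)$ for the subspace of functions vanishing at $\omega^\xi$. For $1\le\xi\le\zeta<\omega_1$ these two spaces are isomorphic, and they are isomorphic to $C(\omega^\zeta)$ if and only if $\zeta<\xi\omega$ \cite{BP}. The natural sum of ordinals is denoted by $\oplus$. We put $W(0)=1$, and $W(\beta)=\omega^{1+\gamma}$ if $\omega^\gamma\le\beta<\omega^{\gamma+1}$. Then
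\[ \Phi(0)=0,\qquad \Phi(\beta+1)=\Phi(\beta)+W(\beta)\omega, \]
and $\Phi$ is continuous at limit ordinals.

Let $s_\epsilon^0=B_{X^*}$. Let $s_\epsilon^{\xi+1}$ consist of the points of $s_\epsilon^\xi$ all of whose relative $w^*$-neighborhoods have diameter greater than $\epsilon$, and take intersections at limit ordinals. The inequality $\Sz(X)>\xi$ means that $s_\epsilon^\xi\ne\emptyset$ for some $\epsilon>0$.

For scalars $c_1,\dots,c_k$ set $\var(c_j)_j=\sum_{j<k}|c_j-c_{j+1}|+|c_k|$. This quantity does not increase on passing to a subsequence.

\medskip
We next fix our terminology for trees. A {\em move} is an object equipped with a finite nonempty interval of positive integers, its {\em range}. We write $v<v'$ if the range of $v$ precedes that of $v'$. A {\em tree} $\cA$ is a set of finite increasing sequences of moves, called nodes, which is closed under initial segments. It is ordered by extension $\preceq$, and we put $\cA_s=\{s':s^\frown s'\in\cA\}$.

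The {\em $0$-tree} is $\{\emptyset\}$. For $0<\xi<\omega_1$, we call $\cA$ a {\em $\xi$-tree} if its first moves form a sequence $v_1<v_2<\cdots$ and $\cA_{v_n}$ is a $\xi_n$-tree, where $\xi_1\le\xi_2\le\cdots$ and $\sup_n(\xi_n+1)=\xi$. We write $o(\cA)\ge\xi$ if $\cA$ contains a $\xi$-tree. By induction, this holds if and only if $\cA\neq\emptyset$ and, for each $\zeta<\xi$, there are moves $v$ starting arbitrarily far out with $o(\cA_v)\ge\zeta$. The {\em order} $o(\cA)$ is the largest such $\xi$, or $\infty$ if every countable $\xi$ qualifies.

To {\em prune} a $\xi$-tree is to keep the root and infinitely many children of each retained node which is not a leaf. The result is a $\xi$-tree. A pruning can be made by selecting nodes one at a time, returning infinitely often to each selected non-leaf to select a further child. At each step we may impose any condition satisfied by all but finitely many of the children.

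A {\em segment} of $\cA$ is a set $\{r:s\prec r\preceq t\}$ with $s\prec t$. Its moves are those which $t$ adds to $s$. We regard it as a move itself, whose range is the smallest interval containing their ranges. A {\em blocking} of $\cA$ is a tree each of whose nodes is a sequence of segments on one branch of $\cA$. The {\em hull} of segments on a branch is the smallest segment containing them.

\begin{Prop}\label{P:tree}
\begin{enumerate}
\item[(a)] $o(\cA)\ge\xi+\zeta$ if and only if $\cA$ contains a $\zeta$-tree all of whose leaves $u$ satisfy $o(\cA_u)\ge\xi$.
\item[(b)] Suppose that each leaf $u$ of a $\xi$-tree gives each $s\preceq u$ a label from a finite set depending only on $s$. After pruning, the label of $s$ is independent of $u$. If the leaves carry points $y_u$ of a compact metric space, then after pruning we can define $y_s$ for every other node so that $y_s$ is the limit of the points at its children.
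\item[(c)] If each leaf of an $\omega^\beta2N$-tree splits into two subsequences, one in a tree $\cB$ and one in a tree $\cC$, then $o(\cB)\ge\omega^\beta N$ or $o(\cC)\ge\omega^\beta N$.
\item[(d)] Let $\xi\geq1$, and let some segments of a $\xi\zeta$-tree $\cA$ be called good. Either some blocking of order at least $\zeta$ uses only good segments, or some $\cA_s$ contains a $\xi$-tree none of whose leaves forms a good segment.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (a) follows by induction on $\zeta$. Part (b) follows by induction on $\xi$, passing at the root to a constant, respectively convergent, subsequence.

For (c) we may assume that $o(\cB)$ and $o(\cC)$ are countable. We show that such a splitting of a $\xi$-tree forces $\xi\le o(\cB)\oplus o(\cC)$. By (b) we may assume that the first move of every leaf goes to $\cB$, say. For large $n$ we have $o(\cB_{v_n})<o(\cB)$, so inductively $\xi_n\le o(\cB_{v_n})\oplus o(\cC)<o(\cB)\oplus o(\cC)$.

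Suppose the second alternative in (d) fails. If $o(\cA_s)\ge\xi\zeta'+\xi$, then (a) gives good segments, from $s$ to $s^\frown u$, which start arbitrarily far out and satisfy $o(\cA_{s^\frown u})\ge\xi\zeta'$. The first alternative follows by induction.
\end{proof}

By (a), a tree of order at least $\xi_L+\dots+\xi_0$ contains a tree built in {\em layers}: a $\xi_0$-tree, with a $\xi_1$-tree attached at each leaf, and so on. Part (d) is the transfinite form of James's blocking argument (cf.\ \cite{JO}).

Give a $\xi$-tree $S$, $\xi\geq1$, the topology generated by the cones $\{q:q\succeq p\}$ and their complements. By the Mazurkiewicz--Sierpi\'nski theorem it is homeomorphic to $[1,\omega^\xi]$, with the root corresponding to $\omega^\xi$. The indicators $\chi_p$ of the cones, $p\ne\emptyset$, are linearly independent and span a dense subspace of $C_0(S)=C_0(\omega^\xi)$ (cf.\ \cite{Bo}, \cite{RS}). Dividing the children of the root into two infinite sets, we obtain a continuous involution of $S$ exchanging the two halves. The functions which are odd under it form a subspace $Z(S)\subset C_0(S)$, isometric to $C_0(\omega^\xi)$ and contractively complemented in $C(S)$.

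\medskip
Finally, let $X$ be an $\ell_1$-predual and $(e_n)$ the usual basis of $X^*$. We view elements of $X$ as functions on $X^*$. There are $w^*$-continuous contractive projections $Q_n$ onto $[e_1,\dots,e_n]$, with $Q_0=0$, such that $Q_mQ_n=Q_m$ for $m\le n$; see the proof of the last corollary of \cite{G1}. The spaces $E_n=\{x\in X:x\circ Q_n=x\}$ increase and have dense union. Restriction to $e_1,\dots,e_n$ maps $E_n$ isometrically onto $\ell_\infty^n$. For $I=(a,b]$ put
\[ F_I=\{x\in E_b: x(e_n)=0\text{ for }n\le a\},\qquad h_I(x^*)=\|x^*|F_I\|. \]
Then $\frac12\|Q_bx^*-Q_ax^*\|\le h_I(x^*)\le\|x^*-Q_ax^*\|$, and the last quantity tends to $0$ as $a\to\infty$. A vector of $F_I$ is regarded as a move with range $I$. Let $\cL_\epsilon$ be the tree of all sequences $z_1<\dots<z_k$ in $B_X$ having a {\em witness}, that is, some $x^*\in B_{X^*}$ with $z_j(x^*)\ge\epsilon$ for all $j$. The next fact is essentially known (cf.\ \cite{AJO}, \cite{JO}).

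\begin{Prop}\label{P:sz}
$\Sz(X)>\omega^\alpha$ if and only if $o(\cL_\epsilon)\ge\omega^\alpha$ for some $\epsilon>0$. If $\alpha$ is a power of $\omega$, this then holds for every $\epsilon<1$.
\end{Prop}

\begin{proof}
Let $V$ be a $w^*$-open set containing a point $x^*\in s_\epsilon^\xi$. We show by induction that the nodes of $\cL_{\epsilon/5}$ with a witness in $V$ form a tree of order at least $\xi$. For $\zeta<\xi$, the point $x^*$ is a $w^*$-limit of points of $s_\epsilon^\zeta$ at distance more than $\epsilon/2$ from it. So for all large $a$ there are $y^*\in V\cap s_\epsilon^\zeta$ and $b$ with $\|Q_by^*-Q_ay^*\|>2\epsilon/5$. Choose $z$ in the unit ball of $F_{(a,b]}$ with $z(y^*)>\epsilon/5$, and apply the induction hypothesis to $y^*$ and $V\cap\{z>\epsilon/5\}$.

Conversely, apply Proposition \ref{P:tree}(b) to witnesses of the leaves of a $\xi$-tree in $\cL_\epsilon$. As $t$ runs through the children of $s$, the last moves $z_t$ satisfy $z_t(y_t)\ge\epsilon$ and $z_t(y_s)\to0$. By induction $y_\emptyset\in s^\xi_{\epsilon/2}$.

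Let $\alpha$ be a power of $\omega$, let $o(\cL_{\epsilon^2})\ge\omega^\alpha$, and let $1\le\xi<\omega^\alpha$. Then $\xi\xi<\omega^\alpha$. In a $\xi\xi$-tree in $\cL_{\epsilon^2}$, call a segment good if its moves have a convex combination of norm at most $\epsilon$. Both alternatives of Proposition \ref{P:tree}(d) give $o(\cL_\epsilon)\ge\xi$: in the first, divide the combinations by $\epsilon$, and in the second, use the Hahn--Banach theorem. Hence $o(\cL_\epsilon)\ge\omega^\alpha$, and we can iterate.
\end{proof}

\section{A construction of complemented subspaces}\label{S:3}

The aim of this section is the following quantitative form of the first half of Theorem \ref{T:2}.

\begin{Thm}\label{T:low}
Let $X$ be an $\ell_1$-predual with $o(\cL_\epsilon)\ge\omega^\alpha$, where $1\le\alpha<\omega_1$ and $0<\epsilon\le1$. For every $\lambda>2/\epsilon-1$, the identity of $C_0(\omega^{\Phi(\alpha)})$ factors through $X$ as $BA$ with $\|A\|\|B\|<\lambda$.
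\end{Thm}

We read the representing matrix of $X$ as a Markov chain, in the spirit of \cite{LL} and \cite{JZ}. Let $\Sigma_n=\{0,\pm e_1,\dots,\pm e_n\}$ and $\Sigma=\bigcup_n\Sigma_n$. The chain $(M_n)$, with $M_n\in\Sigma_n$, runs toward smaller $n$. If $M_n\in\Sigma_{n-1}$, then $M_{n-1}=M_n$. If $M_n=\pm e_n$ and $Q_{n-1}e_n=\sum_jc_je_j$, then $M_{n-1}=\pm\operatorname{sgn}(c_j)e_j$ with probability $|c_j|$, and $M_{n-1}=0$ with the remaining probability.

Let $\cP$ be the compact metrizable set of all laws on $\prod_n\Sigma_n$ with these transitions. For $e\in\Sigma$, let $\PP_e\in\cP$ be the law under which $M_n=e$ for large $n$, and $\EE_e$ its expectation. If $x\in E_n$, then $x(e)=\EE_ex(M_n)$, and $(x(M_m))_{m\ge n}$ is a reverse martingale under every $\PP\in\cP$. Conversely, if $G$ is an odd function of $(M_0,\dots,M_n)$, then $e\mapsto\EE_eG$ is an element of $E_n$. Each $\PP\in\cP$ defines a member of $B_{X^*}$ by $\PP(x)=\EE_\PP x(M_n)$, $x\in E_n$. Every member of $B_{X^*}$ arises in this way from a mixture of the laws $\PP_e$.

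For a node $t\ne\emptyset$ of $\cL_\epsilon$ let $z_t$ be its last move and $I_t=(a_t,b_t]$ its range. We abbreviate $M_{b_t}$ to $M_t$. For a symmetric set $V\subset\{\pm e_n:n\in I_t\}$, let $F_t(V)$ be the space of those $x\in E_{b_t}$ which vanish on $\Sigma_{b_t}\setminus V$. Our first step makes different branches almost disjoint.

\begin{Prop}\label{P:red}
If $o(\cL_\epsilon)\ge\xi$ and $0<\eta<\epsilon$, there are a $\xi$-tree $T\subset\cL_{\epsilon-\eta}$, with pairwise disjoint ranges $I_t$, and symmetric sets $V_t\subset\{\pm e_n:n\in I_t\}$, such that $z_t\in F_t(V_t)$ and
\begin{equation}\label{e:off}
\sum_{s\in T,\ s\not\preceq t}h_{I_s}(e)\le\eta\qquad(e\in V_t).
\end{equation}
\end{Prop}

\begin{proof}
Under $\PP\in\cP$, martingale convergence shows that $M_n$ almost surely has a $w^*$-limit $M_\infty$. By convexity, $\EE_\PP h_I(M_n)$ decreases for $n\ge\max I$, with limit $H(I,\PP)=\EE_\PP h_I(M_\infty)$. By bounded convergence, $H(I,\PP)\to0$ as $\min I\to\infty$.

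Take a $\xi$-tree in $\cL_\epsilon$. By Proposition \ref{P:tree}(b) we may assume that every node $t$ has a witness $\PP_t\in\cP$, and that the witness of a non-leaf is the limit of those of its children. We select nodes one at a time, giving the $k$th non-root node $t$ the tolerance $\eta_t=2^{-k}\eta^2$. We also define sets $V_t$ and vectors $z_t'$. For selected $s\ne\emptyset$ and $t$ we maintain
\[ H(I_s,\PP_t)<\eta_s\ \text{ if }s\not\preceq t,\qquad \PP_t(z_s')>\epsilon-\eta\ \text{ if }s\preceq t. \]
A sufficiently remote child $t$ of a selected node $r$ has the following properties. Its range follows all earlier ranges, $H(I_t,\PP_s)<\eta_t$ for all earlier $s$, and $\PP_t(z'_s)>\epsilon-\eta$ for $\emptyset\neq s\preceq r$. Moreover $\EE_{\PP_t}h_{I_s}(M_t)<\eta_s$ for all earlier $s\not\preceq r$. For this last property, fix $n\geq b_s$ with $\EE_{\PP_r}h_{I_s}(M_n)<\eta_s$ and use $\PP_t\to\PP_r$ and $b_t\ge n$.

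Let $V_t$ consist of those $\pm e_n$, $n\in I_t$, at which the sum of $h_{I_s}$ over the earlier $s\not\preceq t$ is at most $\eta$. Later nodes contribute nothing to \eqref{e:off}. Let $z_t'\in F_t(V_t)$ agree with $z_t$ on $V_t$. By Markov's inequality, $z_t'(M_t)\ne z_t(M_t)$ with $\PP_t$-probability less than $\eta$. So $\PP_t(z_t')>\epsilon-\eta$. Replacing each $z_t$ by $z_t'$ gives $T$.
\end{proof}

We shall use a maximum principle. Suppose that $x_1,\dots,x_k$ lie in a finite sum $\sum_tF_t(V_t')$, where $V_t'\subset V_t$. If $e_n\notin\bigcup_tV_t'$, then $x_j(e_n)=x_j(Q_ae_n)$ for all $j$. Here $a=a_t$ if $n\in I_t$ for a node $t$ in the sum, and $a=n-1$ otherwise. By induction on $n$,
\begin{equation}\label{e:max}
(x_j(e))_j\in\mathrm{co}\Bigl(\{0\}\cup\Bigl\{(x_j(e'))_j:e'\in\bigcup\nolimits_tV_t'\Bigr\}\Bigr)\qquad(e\in\Sigma).
\end{equation}

The next proposition will supply long sequences of almost equal events. It plays the part of Bourgain's combinatorial estimate in \cite{Bo}, and the nested intersections of these events correspond to the families of sets used in \cite{Bo} and \cite{A2}.

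\begin{Prop}\label{P:W}
Let $m$ be an increasing function from the segments of an $\omega^\beta$-tree to $[0,1]$. Put $d(J,J')=2m(J\vee J')-m(J)-m(J')$, where $J\vee J'$ is the hull. For every $\eta>0$ there is a blocking which is a $W(\beta)$-tree and whose nodes $(J_1,\dots,J_k)$ satisfy $\sum_{j<k}d(J_j,J_{j+1})<\eta$.
\end{Prop}

\begin{proof}
The case $\beta=0$ is trivial, so we may assume $\beta=\omega^\gamma$. Then the ordinals below $\omega^\beta$ are closed under multiplication. We claim that for $1\le\xi<\omega^\beta$ and $\sigma>0$ there is a blocking which is a $\xi$-tree and on which $m$ varies by less than $\sigma$ over all hulls of its moves.

Let $\cB_c$ be the blocking consisting of all sequences of segments with $m\ge c$. It is closed under subsequences. Since $o(\cB_0)\ge\omega^\beta$ and $o(\cB_c)=0$ for $c>1$, there is $c$ with $o(\cB_c)\ge\omega^\beta>o(\cB_{c+\sigma})=:\zeta$. In a $\xi(\zeta+1)$-tree in $\cB_c$, call a segment good if the hull of its moves has $m\ge c+\sigma$. The first alternative of Proposition \ref{P:tree}(d) is impossible, and the second proves the claim.

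We now induct on $\gamma$. At a limit $\gamma$, the tree of all sequences satisfying the required inequality has order at least $\omega^{1+\gamma'}$ for every $\gamma'<\gamma$, which suffices. Otherwise fix $N\in\mathbb N$ and $\sigma=\eta/(4N)$. If $\gamma=0$, the claim with $\xi=N$ shows that this tree has order at least $N$.

If $\gamma=\gamma'+1$, apply the claim with $\xi=\omega^{\omega^{\gamma'}}N$, and take $N$ layers of $\omega^{\omega^{\gamma'}}$-trees. Apply the induction hypothesis, with $\eta/(2N)$, to the first layer. Above each leaf of the resulting blocking choose a leaf of that layer, apply the hypothesis to the tree attached there, and continue. Each junction between layers contributes less than $2\sigma$ to the sum. We obtain order at least $\omega^{1+\gamma'}N$. As $N$ is arbitrary, the proof is complete.
\end{proof}

Fix $T$ and $(V_t)$ as in Proposition \ref{P:red}, and fix $0<\delta<1$. For $U\subset\Sigma$ let
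\[ Y_t^U=z_t(M_t)\ \text{ if }M_t\in U,\qquad Y_t^U=-1\ \text{ otherwise}.\]
Regard $t$ as a move with range $I_t$. For $r\in T$, let $\cA(r,U,\epsilon)$ be the tree of all sequences $(t_1,\dots,t_k)$ with $r\prec t_1\prec\dots\prec t_k$ for which some $\PP\in\cP$ satisfies $\EE_\PP Y^U_{t_j}\ge\epsilon$ for all $j$.

For a finite chain $J\subset T\setminus\{\emptyset\}$, let $A_U(J)$ be the event that $M_s\in V_s\cap(U\cup-U)$ for some $s\in J$. Let $J_1\prec\dots\prec J_k$ be nonempty finite chains above $r$, let $t=\min J_1$, and let $c\in[\delta,1]$. Define
\begin{equation}\label{e:group}
\psi=z_t^+1_U-z_t^-1_{-U},\qquad x_j(e)=\frac1c\,\EE_e\Bigl[\psi(M_t)\prod_{i\le j}1_{A_U(J_i)}\Bigr].
\end{equation}
The function $\psi$ is odd, $\psi(M_t)\ge Y_t^U$, and $\psi(M_t)$ vanishes outside $A_U(\{t\})$. Splitting $A_U(J_j)$ according to the least $s\in J_j$ at which it occurs, we see that
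\begin{equation}\label{e:supp}
x_j\in\sum_{s\in J_j}F_s\bigl(V_s\cap(U\cup-U)\bigr).
\end{equation}
We regard $x_j$, together with $J_j$, as a move whose range is the smallest interval containing all $I_s$, $s\in J_j$. We call $g=(x_1,\dots,x_k)$ a {\em $U$-group above $r$}, and set
\[ U[g,\tau]=\Bigl\{e\in U:|x_1(e)-1|+\sum_{j<k}|x_j(e)-x_{j+1}(e)|\le\tau\Bigr\}. \]
The key step shows that after a group has been formed, the construction can continue using only points at which that group is almost constant.

\begin{Prop}\label{P:key}
Given $\delta<\epsilon'<\epsilon\le1$, $\tau>0$ and $N\in\mathbb N$, there is $N'\in\mathbb N$ with the following property for all $\beta,r,U$. If $o(\cA(r,U,\epsilon))\ge\omega^\beta N'$, there is a $W(\beta)$-tree of $U$-groups above $r$ such that each leaf $g$ satisfies
\[ o\bigl(\cA(r_g,U[g,\tau],\epsilon')\bigr)\ge\omega^\beta N \]
for some $r_g\in T$ at or above the top of the last chain of $g$.
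\end{Prop}

\begin{proof}
Put $\rho=\delta\tau/4$ and $\Lambda=\{\delta,\delta+\rho,\delta+2\rho,\dots\}\cap[\delta,1]$. Put $\kappa=(\epsilon-\delta)/|\Lambda|$ and $\sigma=(\epsilon-\epsilon')/2$. Choose $L\in\mathbb N$ and $\eta'>0$ with
\[ \frac1{L\rho^2}+\frac{\eta'}\rho\le\frac{\kappa\sigma}2. \]
We prove the following for $\epsilon_1\ge\epsilon$ and $N_1\ge N$:
\begin{quote}
If $o(\cA(r,U,\epsilon_1))\ge\omega^\beta(2N_1L+1)$, then either the required tree of groups exists or $o(\cA(r,U,\epsilon_1+\kappa\sigma))\ge\omega^\beta N_1$.
\end{quote}
Since $\cA(r,U,\epsilon_1)=\{\emptyset\}$ when $\epsilon_1>1$, a bounded number of applications then produces $N'$. Assume that the second alternative fails.

In $\cA(r,U,\epsilon_1)$ take a tree whose layer $0$ is an $\omega^\beta$-tree and whose layers $1,\dots,L$ consist of $\omega^\beta2N_1$-trees. Choose a witnessing law $\PP_u$ for each leaf $u$. The moves of a segment $J$ of layer $0$ form a chain in $T$, also denoted by $J$. After pruning, if the top of $J$ has length $k$, the numbers $\PP_u(A_U(J))$, for $u$ above $J$, differ by at most $2^{-k}\eta'$. Their infimum $m(J)$ is an increasing function of $J$. Apply Proposition \ref{P:W} with $\eta'$.

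Fix a leaf $(J_1,\dots,J_k)$ of the resulting $W(\beta)$-tree. Choose a leaf of layer $0$ at or above it, with last move $r_g$, and consider only leaves $u$ above that node. The event $D=A_U(J_1)\setminus\bigcap_jA_U(J_j)$ satisfies
\[ \PP_u(D)\le\sum_{j<k}\PP_u\bigl(A_U(J_j)\triangle A_U(J_{j+1})\bigr)\le\sum_{j<k}\bigl(d(J_j,J_{j+1})+2^{-j}\eta'\bigr)\le2\eta'. \]
With $t$ and $\psi$ as in \eqref{e:group}, put $x(e)=\EE_e\psi(M_t)$ and $\phi(e)=\PP_e(D)$.

Let $n_0<\dots<n_L$ be the right endpoints of the ranges at which the layers end along $u$. Under $\PP_u$, the reverse martingale $(x(M_n))_{n\ge n_0}$ is bounded by $1$ and has mean at least $\epsilon$. Its increments are orthogonal, so for some $1\le l\le L$,
\begin{equation}\label{e:steady}
\EE_{\PP_u}|x(M_n)-x(M_{n_l})|^2\le1/L\qquad(n_{l-1}\le n\le n_l).
\end{equation}
Also $x(M_{n_l})\ge\delta$ with probability at least $\epsilon-\delta$. So for some $c\in\Lambda$ the event $C=\{c\le x(M_{n_l})<c+\rho\}$ has $\PP_u(C)\ge\kappa$. By pruning, make $(l,c)$ independent of $u$. By pruning the $W(\beta)$-tree, make $c$ independent of $(J_1,\dots,J_k)$ as well. Then \eqref{e:group} turns that tree into a $W(\beta)$-tree of groups.

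Let $g$ be the group of our fixed leaf and $U'=U[g,\tau]$. We have $x_1=x/c$ and $\sum_{j<k}|x_j(e)-x_{j+1}(e)|\le\phi(e)/c$. Hence $e\in U$ belongs to $U'$ whenever $|x(e)-c|\le2\rho$ and $\phi(e)\le2\rho$. Let $s$ be a move of $u$ in layer $l$. Since $\EE_{\PP_u}\phi(M_s)=\PP_u(D)$, \eqref{e:steady} and Markov's inequality give
\begin{equation}\label{e:exit}
\PP_u(M_s\in U\setminus U'\mid C)\le\frac1\kappa\Bigl(\frac1{L\rho^2}+\frac{\eta'}\rho\Bigr)\le\frac\sigma2 .
\end{equation}
Let $\PP'=\sum_e\PP_u(M_{n_l}=e\mid C)\PP_e\in\cP$. It agrees with $\PP_u(\,\cdot\mid C)$ on $(M_n)_{n\le n_l}$. If $\PP_u(C)<1$, define $\PP''$ in the same way from the complement of $C$.

If $\EE_{\PP'}Y_s^U\ge\epsilon_1-\sigma$, then \eqref{e:exit} gives $\EE_{\PP'}Y_s^{U'}\ge\epsilon_1-2\sigma\ge\epsilon'$. Otherwise, since $\EE_{\PP_u}Y_s^U\ge\epsilon_1$, we have $\PP_u(C)<1$ and $\EE_{\PP''}Y_s^U\ge\epsilon_1+\kappa\sigma$. Thus each leaf of a tree of layer $l$ splits into a member of $\cA(r_g,U',\epsilon')$ and a member of $\cA(r,U,\epsilon_1+\kappa\sigma)$. By Proposition \ref{P:tree}(c) and our assumption, the first of these trees has order at least $\omega^\beta N_1$.
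\end{proof}

\begin{Prop}\label{P:sum}
Let $0<\tau\le1$, and suppose that $o(\cA(\emptyset,\Sigma,\epsilon))\ge\omega^\alpha$ for some $\epsilon>\delta$. There is a $\Phi(\alpha)$-tree of sequences $(x_j,J_j)_{j\le k}$, where $J_1\prec\dots\prec J_k$ are chains in $T$ and $x_j\in\sum_{t\in J_j}F_t(V_t)$, such that
\begin{align}
\var(x_j(e))_j&\le2/\delta-1+4\tau&&\text{for all }e\in\Sigma,\label{e:up}\\
\var(x_j(e)-1)_j&\le2\tau&&\text{for some }e\in\Sigma.\label{e:down}
\end{align}
\end{Prop}

\begin{proof}
Let $\cC(r,U,\tau)$ consist of all concatenations $g_1{}^\frown\cdots{}^\frown g_m$, $m\geq0$, of groups lying successively on a branch of $T$ above $r$, such that $g_i$ is a $U_{i-1}$-group, where
\[ U_0=U,\qquad U_i=U_{i-1}[g_i,2^{-i}\tau],\qquad U_m\ne\emptyset. \]
This is a tree. We claim that, for all $r,U,\tau$ and all $\epsilon>\delta$,
\[ o(\cA(r,U,\epsilon))\ge\omega^\beta\quad\text{implies}\quad o(\cC(r,U,\tau))\ge\Phi(\beta). \]
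For $\beta=0$ the hypothesis gives $U\ne\emptyset$, which suffices. The limit case is immediate. Assume the claim for $\beta$. We show by induction on $k$ that for all $\epsilon>\delta$ and $\tau$ there is $N$, independent of $r$ and $U$, such that
\[ o(\cA(r,U,\epsilon))\ge\omega^\beta N\quad\text{implies}\quad o(\cC(r,U,\tau))\ge\Phi(\beta)+W(\beta)k. \]
For $k=0$ take $N=1$. To pass to $k+1$, take the $N$ which works for $k$, $\tau/2$ and some $\epsilon'\in(\delta,\epsilon)$. Then apply Proposition \ref{P:key} with $\tau/2$, followed by Proposition \ref{P:tree}(a), noting that
\[ g^\frown\cC(r_g,U[g,\tau/2],\tau/2)\subset\cC(r,U,\tau).\]
Letting $k\to\infty$ proves the claim for $\beta+1$.

It remains to check the two estimates on $\cC(\emptyset,\Sigma,\tau)$. If $e\in U_i$, the vectors of $g_1,\dots,g_i$ satisfy $\var(x_j(e)-1)_j\le2\sum_{i'\le i}2^{-i'}\tau\le2\tau$. Taking $i=m$ gives \eqref{e:down}.

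By \eqref{e:max}, \eqref{e:supp} and symmetry, it suffices to prove \eqref{e:up} for $e\in V_s\cap U_{i-1}$, with $s$ in a chain of $g_i$. Later groups vanish at $e$. Let $t,\psi,c$ be the data of $g_i$ and put $p_\pm=\EE_e\psi^\pm(M_t)$. The products in \eqref{e:group} decrease with $j$, so the values of $g_i$ at $e$ have $\var$ at most $(p_++p_-)/c\le1/\delta$. This settles the case $i=1$. For $i>1$ we get
\begin{align*}
\var(x_j(e))_j&\le2\tau+\Bigl|1-\frac{p_+-p_-}c\Bigr|+\frac{p_++p_-}c\\
&=2\tau+\max\Bigl\{1+\frac{2p_-}c,\ \frac{2p_+}c-1\Bigr\}.
\end{align*}
The last vector $y$ of $g_{i-1}$ has norm at most $1/\delta$. It is at least $1-\tau$ on $U_{i-1}$, hence nonpositive on $-U_{i-1}$, and $\psi^-$ vanishes outside $-U_{i-1}$. Therefore $1-\tau\le y(e)=\EE_ey(M_t)\le(1-p_-)/\delta$. So $p_-\le1-\delta+\delta\tau$, and \eqref{e:up} follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:low}}]
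Choose small $\eta,\tau>0$ and $0<\delta<\epsilon-\eta$ with
\[ \frac{2/\delta-1+4\tau}{(1-2\eta)(1-4\tau)}<\lambda. \]
Take $T$ from Proposition \ref{P:red} with $\xi=\omega^\alpha$. Then $o(\cA(\emptyset,\Sigma,\epsilon-\eta))\ge\omega^\alpha$. Let $S$ be the tree given by Proposition \ref{P:sum}, and let $(x_p,J_p)$ be the last move of $p\in S$. Since $T$ has no infinite chains, Ramsey's theorem lets us prune $S$ so that the nodes $\min J_p$ of siblings $p$ are pairwise incomparable. Then, for incomparable $p,q\in S$, no member of $J_p$ is comparable with a member of $J_q$.

Apply Proposition \ref{P:tree}(b) to points satisfying \eqref{e:down} at the leaves. We get $y_p\in B_{X^*}$ with $\var(x_q(y_p)-1)_{\emptyset\ne q\preceq p}\le2\tau$, where $y_p$ at a non-leaf is the $w^*$-limit of the points at its children. Prune once more, one node at a time, so that the $k$th selected node $q\neq\emptyset$ has two properties. First, $y_q$ is within $2^{-k}$ of the point at its parent, in a fixed metric for the $w^*$-topology. Second, $|x_q(y_p)|<2^{-k}\tau$ for all selected $p\not\succeq q$. This is possible because, along the children of a node, the points converge to the point at that node and the vectors tend weakly to zero. Now $p\mapsto y_p$ is $w^*$-continuous on $S$, so $Rx(p)=x(y_p)$ defines a contraction $R\colon X\to C(S)$.

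For a finite sum $f=\sum_pc_p\chi_p\in C_0(S)$ put $Af=x=\sum_pc_px_p$. Write $x=\sum_tx^t$ with $x^t\in F_t(V_t)$ and $t\in\bigcup_pJ_p$. Since $x^t=x\circ(Q_{b_t}-Q_{a_t})$, we have $\|x^t\|\le2\|x\|$. If $x\neq0$, then by \eqref{e:max} its norm is attained at some $e\in V_t$ with $t\in J_p$. At this point $\sum_{s\preceq t}x^s(e)=\sum_{q\preceq p}c_qx_q(e)$. The partial sums of $(c_q)_{q\preceq p}$ are values of $f$. So summation by parts, \eqref{e:up} and \eqref{e:off} give
\[ \|x\|\le(2/\delta-1+4\tau)\|f\|+2\eta\|x\|. \]
Thus $A$ extends to $C_0(S)$ with norm at most $(2/\delta-1+4\tau)/(1-2\eta)$. Since $|c_q|\le2\|f\|$, we also have
\[ |RAf(p)-f(p)|\le\Bigl|\sum_{q\preceq p}c_q(x_q(y_p)-1)\Bigr|+\sum_{q\not\preceq p}|c_qx_q(y_p)|\le4\tau\|f\|. \]
Let $\Pi$ be the contractive projection of $C(S)$ onto $Z(S)$. Then $\Pi RA|Z(S)$ has an inverse of norm at most $1/(1-4\tau)$. The operators $A|Z(S)$ and $B=(\Pi RA|Z(S))^{-1}\Pi R$ give the factorization.
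\end{proof}

\section{A construction of $\ell_1$-preduals}\label{S:4}

Fix $1\le\alpha<\omega_1$. We construct the space $X_\alpha$ of Theorem \ref{T:2}. The idea of separating two ordinal indices by independent events comes from Alspach's examples \cite{A2}, \cite{A4}. The additional feature here is that the extreme points record each random choice for a limited time and then forget it.

For $0<\beta\le\alpha$ write $\beta=\beta^-+\omega^{\gamma(\beta)}$, where $\beta^-$ results from deleting the last term of the Cantor normal form of $\beta$, written with repeated terms. Choose $\beta^-\le\beta[1]\le\beta[2]\le\cdots$ with $\sup_n(\beta[n]+1)=\beta$. A {\em $0$-word} is a one-term sequence $(n)$, $n\ge1$. A {\em $\beta$-word of width $n\geq1$} is a sequence
\[ (n)^\frown w_1{}^\frown\cdots{}^\frown w_n{}^\frown(0), \]
where the $w_i$ are $\beta[n]$-words. We number these $n+2$ {\em pieces} from $0$ to $n+1$.

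In this section $T$ is the set of nonempty initial segments of $\alpha$-words. It has no infinite chains. We identify a position in an $\alpha$-word with the initial segment ending there. The word itself and the words occurring in its recursive description occupy intervals of positions, called {\em subwords}. A subword which is a $\beta$-word has {\em level} $\beta$. A position $t\in T$ determines the first positions, levels and widths of all subwords which have begun by $t$, and which of them contain $t$.

Choose positive numbers $(q_\beta)_{\beta\le\alpha}$ with sum at most $1/2$. To each pair of subwords $B\subsetneq B'$, of levels $\beta,\beta'$, attach a {\em coin} $c(B,B')\in\{0,1\}$ which equals $0$ with probability $q_\beta q_{\beta'}$. Coins are indexed by the first positions of $B$ and $B'$, and distinct coins are independent.

For $t\in T$, let $O_t$ be the event that $c(B,B')=1$ whenever $t\in B$. Subwords containing $t$ have distinct levels, so $\PP(O_t)\ge3/4$. Let $\cM_t$ be the finite algebra generated by the coins $c(B,B')$ with $\min B\preceq t$ and $t\in B'$. Let $\Gamma_t$ be the set of its atoms contained in $O_t$, and let $\Gamma$ be the disjoint union of the sets $\Gamma_t$. For a finitely supported $g\colon\Gamma\to\mathbb R$ put
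\[ g_s=\sum_{e\in\Gamma_s}g(e)1_e,\qquad x_g(e)=\EE\Bigl[\sum_{s\preceq t}g_s\Bigm|e\Bigr]\quad(e\in\Gamma_t). \]
We define $X_\alpha$ to be the closure in $\ell_\infty(\Gamma)$ of the set of all $x_g$.

\begin{Prop}\label{P:X}
$X_\alpha$ is an $\ell_1$-predual and $\Sz(X_\alpha)>\omega^\alpha$.
\end{Prop}

\begin{proof}
Fix an $\alpha$-word. For a position $s$ in it, let $\cG_s$ be generated by those coins $c(B,B')$ of this word for which $B'$ does not end before $s$. Then $\cM_t\subset\cG_s$ for $s\preceq t$. If $r\preceq s$, then $g_r$ depends only on coins with $\min B\preceq s$. Among these coins, the generators of $\cG_s$ are exactly those of $\cM_s$. By independence,
\begin{equation}\label{e:markov}
\EE[g_r\mid\cG_s]=\EE[g_r\mid\cM_s]\qquad(r\preceq s).
\end{equation}
Fix $t$. For $s\prec t$ let $L_s\in\cG_s$ be the event that $s$ is the last position before $t$ for which $O_s$ occurs. Then $\sum_{r\prec t}g_r=\sum_{s\prec t}1_{L_s}\sum_{r\preceq s}g_r$, and \eqref{e:markov} gives
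\[ x_g(e)=g(e)+\sum_{s\prec t}\sum_{e'\in\Gamma_s}\PP(L_s\cap e'\mid e)\,x_g(e')\qquad(e\in\Gamma_t). \]
The coefficients are nonnegative and have sum at most $1$.

Enumerate $\Gamma$ as $(e_n)$ so that each $\Gamma_t$ is an interval and $\Gamma_s$ precedes $\Gamma_t$ when $s\prec t$. Let $E_n$ consist of the $x_g$ with $g$ supported on $\{e_1,\dots,e_n\}$. The last formula shows that restriction to these points maps $E_n$ isometrically onto $\ell_\infty^n$. So the evaluations, again denoted by $e_n$, are isometrically equivalent to the usual basis of $\ell_1$.

We show that they span $X_\alpha^*$ (cf.\ \cite[Lemma 1]{A3}). Consider a $w^*$-convergent sequence of evaluations at points of sets $\Gamma_{t_k}$. Choose $t\in T\cup\{\emptyset\}$ maximal among the nodes extended by $t_k$ for infinitely many $k$. The limit annihilates $x_g$ whenever $g$, equivalently $x_g$, vanishes on the finite set $\bigcup_{s\preceq t}\Gamma_s$. Thus the $w^*$-closure $K$ of $\{\pm e_n\}$ lies in $\bigcup_n[e_1,\dots,e_n]$. As $K$ is norming, each $x^*\in B_{X_\alpha^*}$ is the barycenter of a probability measure $\mu$ on $K$. Its distance from $[e_1,\dots,e_n]$ is at most $\mu(K\setminus[e_1,\dots,e_n])$, which tends to $0$. Hence $X_\alpha^*=\ell_1$. As $Q_n$ we take the adjoint of the projection onto $E_n$ which preserves the first $n$ coordinates. Then $F_I$ consists of the $x_g$ with $g$ supported on $I$.

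Let $z_t=x_g$ for $g=1_{\Gamma_t}$. This is a unit vector with range $\Gamma_t$. If $u$ is a complete $\alpha$-word, then $O_u$ is the whole space, and $\sum_{e\in\Gamma_u}\PP(e)e$ takes the value $\PP(O_t)$ at $z_t$ for every $t\preceq u$. So every chain in $T$ gives a node of $\cL_{3/4}$. The chains within the $\beta$-words beginning at a given place form a tree of order at least $\omega^\beta$. Indeed, there are infinitely many first letters $n$, and for $\beta>0$ the continuations after $n$ have order at least $\omega^{\beta[n]}n$, by induction and Proposition \ref{P:tree}(a). Now apply Proposition \ref{P:sz}.
\end{proof}

For $C\ge1$ let $\cS_C$ be the tree of sequences $x_1<\dots<x_k$ in $X_\alpha$, with ranges which are unions of sets $\Gamma_t$, such that $\var(x_j(e))_j\le C$ for all $e\in\Gamma$ and $\min_j|x_j(e)|\ge1$ for some $e\in\Gamma$.

\begin{Prop}\label{P:upper}
$o(\cS_C)\le\Phi(\alpha)$ for every $C$.
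\end{Prop}

\begin{proof}
Let $(x_j)_{j\le k}\in\cS_C$, and choose $e\in\Gamma_u$ with $|x_j(e)|\ge1$ for all $j$. We work in an $\alpha$-word extending $u$. Let $J_j$ be the set of $s\preceq u$ for which $\Gamma_s$ lies in the range of $x_j$. These are successive intervals of positions, nonempty because $x_j(e)\ne0$. Call a subword {\em final} if it contains $u$, and {\em finished} if it ends before $u$.

\smallskip
{\em Claim.} If $B'$ is finished and has level $\beta'$, then at most
\[ K(\beta,\beta')=1+\lceil C/(q_\beta q_{\beta'})\rceil \]
subwords of level $\beta$ in $B'$ contain one of the $J_j$.

\smallskip
We may assume $\beta<\beta'$. Let $B_1,\dots,B_N$ be these subwords in order, and let $t$ be the last position of $B'$. For each $i$ choose $j$ with $J_j\subset B_i$, write $y_i=x_j=x_g$, and put $Z_i=\EE[\sum_{s\in J_j}g_s\mid\cG_t]$. By \eqref{e:markov}, $Z_i$ equals $y_i(e')$ on each $e'\in\Gamma_t$. It vanishes outside $O_t$, since $O_s\subset O_t$ for $s\in B'$. Hence $\sum_{i<N}|Z_i-Z_{i+1}|\le C$. Also $\EE[Z_i\mid e]=y_i(e)$, because $e\in\cG_t$.

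The variable $Z_{i+1}$ vanishes when $c(B_{i+1},B')=0$. This coin is independent of the pair $(Z_i,1_e)$, since $B_{i+1}$ begins after $B_i$ ends and $u\notin B'$. Therefore
\[ \EE\bigl[|Z_i-Z_{i+1}|\bigm|e\bigr]\ge q_\beta q_{\beta'}\EE\bigl[|Z_i|\bigm|e\bigr]\ge q_\beta q_{\beta'}. \]
Summing over $i<N$ proves the claim.

We shall define ordinals $\Phi(\alpha)>\rho_1>\dots>\rho_k$ such that $\rho_j$ depends only on $J_1,\dots,J_j$ and on which subwords containing $J_j$ are final. Given $(x_1,\dots,x_j)$, there are only finitely many possibilities for these data. By Proposition \ref{P:tree}(b), any $\xi$-tree in $\cS_C$ can then be pruned so that its non-root nodes carry ordinals below $\Phi(\alpha)$ which decrease strictly along branches. This gives $\xi\le\Phi(\alpha)$.

First consider the intervals $J_j$ inside a finished subword $B'$ of level $\beta'$. We keep an account in tokens. A token of level $\beta>0$ has weight $\omega^{1+\gamma(\beta)}$. Tokens of level $0$, and additional {\em plain} tokens, have weight $1$. Let $\cl(\beta)$ be the finite set $\{\beta,\beta^-,(\beta^-)^-,\dots,0\}$. We begin with $K(\beta,\beta')$ tokens of each level $\beta\in\cl(\beta')$. The natural sum $\Theta(\beta')$ of their weights is less than $W(\beta')\omega$.

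For each $J_j\subset B'$ in turn, go through the subwords $B$ with $J_j\subset B\subset B'$ which contain no earlier interval, from the largest to the smallest. For each such $B$, spend a token of its level $\beta$. If $\beta>0$ and $B$ has width $n$, receive in exchange $n+2$ plain tokens and $K(\beta'',\beta')$ tokens of each level $\beta''\in\cl(\beta[n])\setminus\cl(\beta^-)$. All of these weigh less than the token spent. Finally, spend a plain token if the smallest subword containing $J_j$ has positive level.

The tokens never run out. Before a subword of level $\beta$ is treated, tokens of every level in $\cl(\beta)$ have been issued, and by the claim at most $K(\beta,\beta')$ subwords of level $\beta$ are treated. Moreover, a subword of width $n$ is the smallest one containing $J_j$ for at most $n+2$ values of $j$, since those intervals end in distinct pieces. At least one token is spent for each $j$. So the natural sum $\theta_j$ of the weights held after step $j$ is less than $\Theta(\beta')$ and decreases strictly with $j$.

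Now let $j\le k$ be arbitrary, and let $D$ be the smallest final subword containing $J_j$. If $D$ has level $0$, then $j=k$ and we put $\rho_j=0$. Otherwise let $D$ have level $\beta$ and width $n$, put $\beta'=\beta[n]$, and let $J_j$ end in piece $i$ of $D$. If $1\le i\le n$ and $J_j$ lies within this piece, then the piece is a finished subword $B'$, and we take $\theta_j$ as above. If not, we take $\theta_j=\Theta(\beta')$. Set
\[ \rho_j=1+\Phi(\beta')+(\Theta(\beta')+1)(n+1-i)+\theta_j. \]
Since $W(\beta')\omega$ is a power of $\omega$,
\[ 1+\Phi(\beta')\le\rho_j<1+\Phi(\beta'+1)\le1+\Phi(\beta)\le\Phi(\alpha). \]
The interval $J_{j+1}$ lies between $J_j$ and $u$, hence in $D$. If it lies in a smaller final subword, that subword has level at most $\beta'$, and so $\rho_{j+1}<1+\Phi(\beta')$. Otherwise either $J_{j+1}$ ends in a later piece of $D$, or it lies within piece $i$ and $\theta_{j+1}<\theta_j$. In every case $\rho_{j+1}<\rho_j$.
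\end{proof}

\section{Main results}\label{S:5}

We can now prove the statements of Section \ref{S:1}.

\begin{proof}[{\bf Proof of Theorem \ref{T:1}}]
Write $X^*=N\oplus_1V$, let $\pi$ be the associated projection onto $N$, and put $C=(1+\theta)/(1-\theta)$. For $y=Au$ and $v\in V$,
\begin{equation}\label{e:M}
\|y+v\|\ge\|u+v\|-\theta\|u\|=(1-\theta)\|u\|+\|v\|\ge C^{-1}\|y\|+\|v\|.
\end{equation}
This is an inequality of the $M(r,s)$ type studied in \cite{CN}. Since $\pi A$ is invertible on $N$, we have $X^*=Y\oplus V$. Let $J=Y_\perp$, so that $J^\perp=Y$. By \eqref{e:M}, $J^*=X^*/Y$ is isometric to $V$. An $L$-summand of an $L_1$-space is an $L_1$-space, so $J$ is an $L_1$-predual.

Let $q\colon X\to X/J$ be the quotient map, and renorm $X$ by $|x|=\max\{\|x\|,C\|qx\|\}$. This leaves the norm of $J$ unchanged and multiplies the quotient norm by $C$. By \eqref{e:M}, the dual norm is
\[ |y+v|=\inf_{y'\in Y}\bigl(\|y-y'+v\|+C^{-1}\|y'\|\bigr)=C^{-1}\|y\|+\|v\|. \]
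Hence $J$ is an $M$-ideal for the new norm. Theorem \ref{ace} gives a right inverse $L$ of $q$ with $\|Lz\|\le|Lz|\le C\|z\|$. The required projection is $(Lq)^*$.
\end{proof}

Two examples below use weighted norms. Let $K$ be countably infinite and compact, and let $\varpi$ be an upper semicontinuous function on $K$ with positive infimum. Then $C(K)$, normed by $\sup_t\varpi(t)|f(t)|$, is an $\ell_1$-predual with dual basis $(\varpi(t)\delta_t)_{t\in K}$. To see this, test a finitely supported measure on functions which are constant on small disjoint clopen neighborhoods of its atoms and vanish elsewhere.

\begin{proof}[{\bf Proof of Corollary \ref{C:1}}]
The sequence $(e_n^*)$ is isometrically the usual basis of $\ell_1$ and spans an $L$-summand. For $\theta<1$, Theorem \ref{T:1} applies with $Ae_n^*=y_n^*$. The space $X/Y_\perp$ is separable because its dual $Y$ is.

For optimality let $0<\theta\le1$. Let $K_k$ be the set of sequences of length at most $k$ in $\mathbb N\times\{0,1\}$, with the topology generated by cones and their complements. Put $\varpi(t)=\theta^{i}$, where $i$ counts the terms of $t$ with second coordinate $1$. Let $X$ be the $c_0$-sum of the weighted spaces $C(K_k)$, $k\geq1$. Write $e_t=\varpi(t)\delta_t$, and for each $k$ and each $t\in K_k$ of length less than $k$ put
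\[ y_{t,n}=e_{t^\frown(n,1)}-\theta e_{t^\frown(n,0)}=\theta\varpi(t)\bigl(\delta_{t^\frown(n,1)}-\delta_{t^\frown(n,0)}\bigr). \]
These functionals lie at distance $\theta$ from distinct basis vectors. They are disjointly supported and have norm $1+\theta$. They form a $w^*$-null sequence, because the indicator of a cone is annihilated by all but at most one of them. So they define an operator $q\colon X\to c_0$ for which $q^*/(1+\theta)$ is an isometry onto their closed span $Y$. In particular $Y$ is $w^*$-closed and $q/(1+\theta)$ is a quotient map.

Any $w^*$-continuous projection onto $Y$ has the form $(Lq)^*$, with $L$ a bounded right inverse of $q$, and its norm is $(1+\theta)\|L\|$. As $n\to\infty$, both $L^*e_{t^\frown(n,1)}$ and $\theta L^*e_{t^\frown(n,0)}$ converge coordinatewise to $\theta L^*e_t$. Their differences $L^*y_{t,n}$ are distinct basis vectors of $\ell_1$. Hence
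\[ \liminf_n\bigl(\|L^*e_{t^\frown(n,1)}\|+\theta\|L^*e_{t^\frown(n,0)}\|\bigr)\ge2\theta\|L^*e_t\|+1. \]
If $m_d$ is the supremum of $\|L^*e_t\|$ over the $t\in K_k$ of length $d$, then $(1+\theta)m_{d+1}\ge2\theta m_d+1$ for $d<k$. Since $k$ is arbitrary,
\[ (1+\theta)\|L\|\ge\sum_{d=0}^\infty\Bigl(\frac{2\theta}{1+\theta}\Bigr)^d. \]
The sum equals $(1+\theta)/(1-\theta)$ for $\theta<1$ and diverges for $\theta=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:2}}]
(1) If $X^*$ is separable, then $X$ is an $\ell_1$-predual, and we apply Proposition \ref{P:sz} and Theorem \ref{T:low}. Otherwise $X$ contains a contractively complemented isometric copy of $C(\Delta)$ \cite{LL}. A $\Phi(\alpha)$-tree $S$ is homeomorphic to a retract of $\Delta$, so $X$ also contains such a copy of $Z(S)$.

(2) In view of Proposition \ref{P:X}, it remains to exclude an embedding $A\colon C_0(S)\to X_\alpha$, where $S$ is a $\Phi(\alpha)\omega$-tree. We may assume $\|Af\|\ge4\|f\|$. Along the children $p$ of a node, $A\chi_p$ is weakly null. Pruning one node at a time, we find vectors $x_p$, whose ranges are successive unions of sets $\Gamma_t$, with $\sum_p\|x_p-A\chi_p\|\le1$. On each branch we then have $\var(x_p(e))_p\le C:=\|A\|+2$ for all $e\in\Gamma$, and the sum of any $N$ of the vectors has norm at least $3N$.

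Take $N>C^2$. Our tree of vectors contains $N$ layers of $(\Phi(\alpha)+1)$-trees. By Proposition \ref{P:upper}, each of these trees has a leaf outside $\cS_C$. So some branch contains $N$ consecutive runs of vectors, none of them in $\cS_C$. Thus for every $e\in\Gamma$, each run contains a vector $x$ with $|x(e)|<1$.

Let $y_i$ be the first vector of the $i$th run, and choose $e\in\Gamma$ with $\sum_i|y_i(e)|\ge3N$. If $|y_i(e)|\ge2$, the $i$th run contributes at least $1$ to the variation at $e$. This happens for at most $C$ values of $i$, and always $|y_i(e)|\le C$. Hence $3N\le C^2+2N$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:2}}]
The case $\alpha=0$ is Zippin's theorem, so let $\alpha\ge1$. Enumerate $[1,\omega^{\omega^\alpha}]$ as $(t_n)$, and let $X$ be $C(\omega^{\omega^\alpha})$ with the weight $\varpi(t_n)=1+2^{-n}$. This is an $\ell_1$-predual, and the point masses show that $\Sz(X)>\omega^\alpha$. Every $w^*$-limit of distinct extreme points of $B_{X^*}$ has the form $\pm\delta_t$, and so has norm less than $1$.

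If $X$ contained $C_0(\omega^{\omega^\alpha})$ isometrically, it would contain the space $c$ of convergent sequences isometrically. The coordinate functionals of $c$ would extend to distinct extreme points of $B_{X^*}$, all equal to $1$ at the constant sequence $1$. A $w^*$-cluster point would have norm $1$. This contradiction answers (Q1).

By Theorem \ref{T:2} and \cite{BP}, the answer to (Q2) is affirmative if and only if $\omega^\alpha<\Phi(\alpha)\omega$, that is, $\omega^\alpha\le\Phi(\alpha)$. Let $\omega^\gamma\le\alpha<\omega^{\gamma+1}$. Since $\Phi(\alpha)\le\omega^{1+\gamma+1}\alpha$, this inequality requires
\[ \omega^\gamma\le\alpha\le1+\gamma+1+\gamma. \]
If $\gamma=0$, this leaves $\alpha=1$ and $\alpha=2$, and in both cases $\Phi(\alpha)=\omega^\alpha$. If $\gamma>0$, it forces $\gamma=\omega^\gamma$ and $\alpha=\gamma+\zeta$ with $\zeta\le\gamma$. The ordinals below an epsilon number $\gamma$ are closed under sums and products, so $\Phi(\gamma)=\gamma=\omega^\gamma$. For $1\le\zeta\le\gamma$,
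\[ \Phi(\gamma+\zeta)=\gamma+\gamma\omega\zeta=\gamma\omega\zeta,\qquad\omega^{\gamma+\zeta}=\gamma\omega^\zeta. \]
The condition therefore becomes $\omega^\zeta\le\omega\zeta$. If $\omega^{\gamma'}\le\zeta<\omega^{\gamma'+1}$, it says that $\zeta\le1+\gamma'$. This holds exactly when $\zeta=1$ or $\zeta$ is an epsilon number.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The second theorem stated in the introduction of \cite{G1} finds a subsequence of the basis of $X^*=\ell_1$ whose consecutive pairs have differences spanning the range of a $w^*$-continuous contractive projection. Such differences are the borderline case $\theta=1$ of Corollary \ref{C:1}. Our example shows that $w^*$-convergence of the differences to zero does not by itself give any $w^*$-continuous projection onto their span.
\item The space $X_3$ has $C(\omega^{\omega^3})$ as a quotient, by \cite{AB}, but not as a subspace. More generally, no $X_n$ with $n<\omega$ contains $C(\omega^{\omega^3})$, whereas every $\ell_1$-predual of Szlenk index greater than $\omega^\omega$ does.
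\end{enumerate}
\end{remark}

The almost isometric assertion of Theorem \ref{T:2} reaches the optimal isomorphism type when $\alpha$ is a power of $\omega$. We have not determined its best form for other $\alpha$.

{\em Question:} Let $\omega^\gamma<\alpha<\omega^{\gamma+1}$. Is there an $\ell_1$-predual $X$ with $\Sz(X)>\omega^\alpha$ which does not contain almost isometric copies of $C_0(\omega^{\Phi(\omega^\gamma)\omega})$?

\end{document}
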